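# The number of labeled graphs of bounded rankwidth and cliquewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_{n,k}$ be the number of labeled graphs on $n$ vertices with rankwidth at most $k$. Its asymptotic behavior was known only for $k=1$. We prove that for every fixed $k\ge1$,
$$R_{n,k}\sim c_k\,n^{-5/2}\,\gamma_k^{\,n}\,n!,$$
and we determine $\gamma_k$ up to a relative error that is exponentially small in $k$. In particular, $\gamma_k\sim \frac{e}{\sqrt2}\cdot\frac{2^{5k/2}}{k}$. We also show that the number of labeled graphs of cliquewidth at most $k$ grows like $\big(\Theta(k^22^k)\big)^n\,n!$. For these two parameters, this answers a question of Baste, Noy and Sau.

## 1 Introduction

Given a graph $G$ and a set $A\subseteq V(G)$, the *cut-rank* $\rho_G(A)$ is the rank over $\mathbb F_2$ of the adjacency matrix between $A$ and $V(G)\setminus A$. A *rank-decomposition* of $G$ is a tree with leaf set $V(G)$ whose internal nodes have degree three. Each edge of the tree divides the leaves into two sets, which are said to be *displayed*. The *width* of the decomposition is the largest cut-rank of a displayed set. The *rankwidth* $\mathbf{rw}(G)$, introduced by Oum and Seymour [16], is the smallest width of a rank-decomposition, or zero if $G$ has at most one vertex.

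The *cliquewidth* $\mathbf{cw}(G)$ [8] is the least number of colors with which $G$ can be built by the following operations:

1. Create a colored vertex.
2. Take the disjoint union of two colored graphs.
3. Add all edges between the vertices of two different colors.
4. Recolor all vertices of one color with another color.

These parameters are the standard counterparts of treewidth for dense graphs. They satisfy [16]
$$\mathbf{rw}(G)\le \mathbf{cw}(G)\le 2^{\mathbf{rw}(G)+1}-1. \tag{1}$$
Let $R_{n,k}$ and $Q_{n,k}$ be the numbers of graphs on $[n]=\{1,\dots,n\}$ with rankwidth at most $k$ and with cliquewidth at most $k$, respectively.

For treewidth at most $k$, Baste, Noy and Sau [4] placed the corresponding number between $(c\,k2^kn/\log k)^n$ and $(k2^kn)^n$, up to factors depending only on $k$. Later work has given an asymptotic formula for the chordal graphs in this class [5] and an algorithm for exact counting [17]. The paper [4] closes by asking for the number of graphs of bounded width for other parameters, among them rankwidth and cliquewidth.

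Little seems to be known about this question. The graphs of rankwidth at most one are the distance-hereditary graphs [15]. They were enumerated by Chauve, Fusy and Lumbroso [6]; see Bassino et al. [3] for the labeled model and its scaling limit. For general $k$, Allen, Lozin and Rao [2] proved that $Q_{n,k}\le C_k^n\,n!$ for some constant $C_k$. Kamali [14] showed that the number of bits needed to represent a graph of cliquewidth $k$ has order $kn$. We are not aware of an asymptotic formula for $R_{n,k}$ for any $k\ge2$.

Our first two results give such a formula for every $k$, together with its growth constant.

**Theorem 1.** *For every integer $k\ge1$ there are constants $c_k,\gamma_k>0$ such that, as $n\to\infty$,*
$$R_{n,k}\sim c_k\,n^{-5/2}\,\gamma_k^{\,n}\,n!.$$
*The same holds for connected graphs, with a smaller constant in place of $c_k$.*

**Theorem 2.** *Let $\kappa=\prod_{i\ge1}(1-2^{-i})^{-1}=3.4627\ldots$. As $k\to\infty$,*
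$$\gamma_k^{\,k}=\big(\kappa+O(2^{-k/5})\big)\cdot\frac{2^{k(5k-1)/2}}{k!}.$$
*In particular, $\gamma_k\sim \frac{e}{\sqrt2}\cdot\frac{2^{5k/2}}{k}$.*

The exponent $5k/2$ cannot be reached by introducing the vertices one at a time, which yields at most $2\cdot4^k$ choices per vertex. It is better to introduce them in blocks of exactly $k$, because the edges inside such a block are unconstrained.

For cliquewidth we obtain bounds whose bases differ by an absolute constant factor.

**Theorem 3.** *For any two integers $n,k$ with $3\le k\le n$,*
$$\big((k-1)(k-2)\,2^{k-4}\big)^{n-k+1}\,(21n)^{-k}\,n!\ \le\ Q_{n,k}\ \le\ \big(16\,k^2\,2^k\big)^n\,n!.$$

We prove Theorem 1 in Section 2. The split decomposition reduces it to a question about prime graphs, which we answer without enumerating them. Theorem 2 is proved in Section 3 and Theorem 3 in Section 4. Both lower bounds follow the plan of [4]: we give an explicit construction and bound how often it produces the same graph. Section 5 contains some consequences and open problems.

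## 2 The asymptotic formula

Throughout this section $k$ is fixed, and implicit constants may depend on it.

### 2.1 Notation and definitions

All matrices are over $\mathbb F_2$. We write $M[A,B]$ for the submatrix of the adjacency matrix with rows $A$ and columns $B$. The cut-rank satisfies $\rho(A)\le|A|$, and it is submodular [16]:
$$\rho(A)+\rho(B)\ge\rho(A\cap B)+\rho(A\cup B).$$
Taking an induced subgraph does not increase the rankwidth, and the rankwidth of a graph is the maximum over its components.

A *split* is a partition of the vertex set into two sides, each with at least two vertices, of cut-rank at most one. A graph is *prime* if it has at least five vertices and no split.

A *split tree* is a tree whose internal nodes have degree at least three, and in which each internal node carries a graph whose vertices are the tree edges incident with that node. It *represents* a graph on its leaves. Two leaves are adjacent when, at every internal node of the path between them, the two edges of the path are adjacent in the graph carried by the node. A split tree is *reduced* if:

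- every node carries a prime graph, a complete graph or a star;
- no two adjacent nodes carry complete graphs;
- no tree edge is both the center of one star and an extremity of another.

We use Cunningham's theorem [9] in the form given by Gioan and Paul [13].

**Theorem 4.** *Every connected graph with at least two vertices is represented by exactly one reduced split tree, and every reduced split tree represents a connected graph.*

It is well known that the represented graph has rankwidth at most $k$ if and only if all prime graphs in its tree do. Indeed, the graph at each node is isomorphic to an induced subgraph. Conversely, rank-decompositions of the graphs at the nodes can be glued along the tree. This only repeats rows and columns of their cut matrices and adds zero ones. Complete graphs and stars have rankwidth one.

### 2.2 The generating function

Let $C(x)$ be the exponential generating function of the connected graphs of rankwidth at most $k$. Let $P(x)=\sum_n p_nx^n$ be that of the prime ones, so that there are $n!\,p_n$ of them on $[n]$. The radius of convergence $\sigma$ of $P$ is positive, by (1) and the upper bound in Theorem 3, whose proof is independent of this section.

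The next lemma is the grammar of [6] with prime nodes added.

**Lemma 1.** *We have $C'(x)=e^{Z(x)}$, where $Z=x+F(Z)$ and*
$$F(z)=(e^z-1-z)+(e^z+e^{-z}-2)+P'(e^z-1).$$

*Proof.* The series $Y=C'-1$ counts reduced split trees rooted at an unlabeled leaf. The neighbor of the root is a leaf, a complete node, a star entered at its center, a star entered at an extremity, or a prime node. Accordingly,
$$Y=x+K+S_c+S_e+P'(Y).$$
The rules for reduced trees give
$$K=e^{Y-K}-1-(Y-K),\qquad S_c=e^{Y-S_c}-1-(Y-S_c),\qquad S_e=(Y-S_e)\big(e^{Y-S_c}-1\big).$$
Put $Z=\ln(1+Y)$. Then $K=S_c=Y-Z$ and $S_e=Y^2/(1+Y)=e^Z+e^{-Z}-2$. Substituting these expressions proves the lemma. ∎

The series $F$ has nonnegative coefficients. Theorem 1 will follow once we know that $F'$ reaches the value one strictly inside the disk of convergence. This is the analogue, for splits, of subcriticality in the sense of [10].

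### 2.3 Cutting a prime graph in two

Let $G$ be prime, and suppose that a rank-decomposition of width at most $k$ displays a partition $(A,B)$ with $|A|,|B|\ge2$. Put $r=\rho_G(A)$, so that $2\le r\le k$. Choose $A_0=\{a_1,\dots,a_r\}\subseteq A$ and $B_0=\{b_1,\dots,b_r\}\subseteq B$ whose rows and columns are bases of the row and column spaces of $M[A,B]$. Then $M[A_0,B_0]$ is invertible and
$$M[A,B]=M[A,B_0]\;M[A_0,B_0]^{-1}\;M[A_0,B]. \tag{2}$$

We define $G_A$ by adding to $G[A]$ a set $X=\{x_1,\dots,x_{r+2},z\}$ of new vertices, as follows.

- The vertices $x_1,\dots,x_{r+2}$ form a path in this order, and $z$ is adjacent to all of them.
- For $i\le r$, the vertex $x_i$ has the same neighbors in $A$ as $b_i$.
- The vertices $x_{r+1}$, $x_{r+2}$ and $z$ have no neighbors in $A$.

We define $G_B$ symmetrically. By (2), $G$ is determined by $G_A$, $G_B$ and one $r\times r$ matrix. Since $B_0$ spans the column space,
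$$\rho_{G_A}(U)=\rho_G(U)\qquad\text{for all }U\subseteq A. \tag{3}$$
The purpose of $z$ is that it points to all of $X$. Marking $X$ therefore costs only as much as marking one vertex.

**Lemma 2.** *The graph $G_A$ has rankwidth at most $k$. Its vertices of degree one lie in $A$ and are adjacent to distinct vertices among $x_1,\dots,x_r$. Deleting them leaves a prime graph.*

*Proof.* In the decomposition of $G$, replace the subtree on $B$ by a subtree on $X$ that first divides $X$ into $\{x_1,\dots,x_r\}$ and $X'=\{x_{r+1},x_{r+2},z\}$. Displayed subsets of $A$ keep their cut-rank by (3). The set $X'$ has cut-rank at most two, since $x_{r+2}$ has no neighbor outside it. Every other displayed proper subset of $X$ has at most $k$ elements. Hence $\mathbf{rw}(G_A)\le k$.

Next, $G_A[X]$ has no split. In a split, all vertices on the side not containing $z$ are adjacent to $z$, so they have the same neighbors on the other side. They would thus form a nontrivial module of the path $x_1\cdots x_{r+2}$, and a path with at least four vertices has none.

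Now consider a split of $G_A$. By the previous paragraph, one of its sides $U$ satisfies $|U\cap X|\le1$. By (3) and the primality of $G$, we cannot have $U\subseteq A$. So $U=U_0\cup\{x\}$ with $x\in X$ and $\emptyset\ne U_0\subseteq A$.

The vertex $x$ has a neighbor in $X'$, and no vertex of $U_0$ has one. As the cut matrix of $U$ has rank at most one, its rows indexed by $U_0$ are zero. Thus $x$ is the only possible neighbor of $U_0$ outside $U_0$, and $\rho_G(U_0)\le1$ by (3). It follows that $U_0$ is a single vertex $u$. This vertex is not isolated, by (3), so its only neighbor is $x$, and $x\in\{x_1,\dots,x_r\}$.

We have shown that every split of $G_A$ has a side $\{u,x_i\}$, where $i\le r$ and $u\in A$ has degree one. A vertex of degree one and its neighbor always form a side of a split, and so do two vertices of degree one with the same neighbor. The second assertion follows.

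Finally, suppose that the graph left after the deletion has a split. Put each deleted vertex on the side of its neighbor. This gives a split of $G_A$ with at least two undeleted vertices on each side, which is impossible. The remaining graph contains $X$, so it has at least five vertices and is prime. ∎

**Lemma 3.** *There is a constant $K_0$ such that, for every $n\ge6$,*
$$p_n\le K_0\sum j\,p_j\cdot j'p_{j'},$$
*where the sum is over the pairs with $j,j'\ge n/3$ and $n\le j+j'\le n+2k+6$.*

*Proof.* We first count the possible graphs $G_A$ for a fixed set $A$ of size $i$. Fix $r$ and the set of vertices of $X$ that have a neighbor of degree one, and say that there are $h\le r$ of them. There are $O(1)$ such choices. The vertices of degree one can then be selected in $i!/(i-h)!$ ways.

What remains is a prime graph with $j=i-h+r+3$ vertices, of which $r+3$ are the named vertices of $X$. Let $N$ be the number of possibilities for it. Relabel it with $[j]$ in all ways that preserve the order of the $i-h$ vertices from $A$. We obtain $N\,j!/(i-h)!$ distinct pairs formed by a prime graph on $[j]$ and a tuple $(z,x_1,\dots,x_{r+2})$.

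Such a tuple consists of a vertex and an ordering of all its neighbors. Hence each graph has at most $j\,(r+2)!$ tuples, and $N\le(i-h)!\,(r+2)!\,jp_j$. The number of possible graphs $G_A$ is therefore
$$O\Big(i!\sum_{j=i+3}^{i+k+3}jp_j\Big).$$

Every rank-decomposition displays a partition $(A,B)$ with $|A|,|B|\ge n/3$. There are $\binom ni$ choices for $A$ of size $i$, and $G$ is determined by $G_A$, $G_B$ and one of $O(1)$ matrices. Sum over $i$ and divide by $n!$. Each pair $(j,j')$ arises from at most $k+1$ values of $i$, and the lemma follows. ∎

### 2.4 Locating the singularity

The next argument is modeled on proofs that the susceptibility of a lattice model diverges at its critical point; see for instance [1].

**Lemma 4.** *If $\sigma<\infty$, then $P''(\sigma)=\infty$.*

*Proof.* Put $v_n=n^2p_n\sigma^n$ and suppose that $\sum_n v_n<\infty$. The pairs in Lemma 3 satisfy $n^2\le9jj'$. Hence $v_n\le K_1\sum v_jv_{j'}$ for some constant $K_1$, the sum being over the same pairs.

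Let $s\ge1$ and $n_0>2k+6$, and put $\Sigma_N=\sum_{n=n_0}^Nv_ns^n$. If $n\ge3n_0$, then each of these pairs satisfies $n_0\le j,j'<n$ and $s^n\le s^{j+j'}$. Each pair occurs for at most $2k+7$ values of $n$. With $K_2=(2k+7)K_1$ we obtain
$$\Sigma_N\le\sum_{n_0\le n<3n_0}v_ns^n+K_2\,\Sigma_{N-1}^2 .$$
Choose $n_0$ large, and then $s>1$ close to one, so that the first sum is at most $1/(4K_2)$. By induction, $\Sigma_N\le1/(2K_2)$ for all $N$. Thus $P$ converges at $s\sigma>\sigma$, a contradiction. ∎

*Proof of Theorem 1.* The series $F$ converges for $|z|<\ln(1+\sigma)$, and $F'(0)=0$. As $z$ increases to $\ln(1+\sigma)$, we have $F'(z)\to\infty$. This follows from Lemma 4 if $\sigma$ is finite, and is clear otherwise. Hence $F'(\tau)=1$ for some $0<\tau<\ln(1+\sigma)$.

Write $Z=x\varphi(Z)$ with $\varphi(z)=(1-F(z)/z)^{-1}$. The series $\varphi$ has nonnegative coefficients and is aperiodic, since $F(z)=\frac32z^2+\cdots$. Its radius of convergence exceeds $\tau$, because $F(\tau)/\tau<F'(\tau)=1$. Moreover, $\varphi(\tau)=\tau\varphi'(\tau)$.

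These are the hypotheses of the singular inversion theorem [12, Theorem VI.6]. It shows that $Z$ has radius of convergence $x_0=\tau-F(\tau)$ and extends analytically to a $\Delta$-domain, where
$$Z(x)=\tau-d\,(1-x/x_0)^{1/2}+O(1-x/x_0)\qquad\text{for some }d>0.$$
Integrating $C'=e^Z$, we find constants $d_1,d_2>0$ such that
$$C(x)=C(x_0)-d_1(1-x/x_0)+d_2(1-x/x_0)^{3/2}+O\big((1-x/x_0)^2\big).$$
The series $\sum_nR_{n,k}x^n/n!=e^{C(x)}$ has an expansion of the same form, with $d_2$ multiplied by $e^{C(x_0)}$. The transfer theorem [12, Theorem VI.4] gives both estimates, with $\gamma_k=1/x_0$. ∎

## 3 The growth constant

In this section $k$ is large and implicit constants are absolute. We put
$$\Lambda=\Big(\frac{2^{k(5k-1)/2}}{k!}\Big)^{1/k},\qquad \delta=2^{-k}+\sum_{a=1}^{k-1}\binom ka2^{-a(k-a)/2}.$$
For $2\le a\le k/2$, the terms with indices $a$ and $k-a$ are at most $(k2^{-k/4})^a$. Hence $\delta=O(k^22^{-k/2})$ and $\sqrt\delta=O(2^{-k/5})$.

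We recall that $\mathbb F_2^a$ has at most $\kappa\,2^{r(a-r)}$ subspaces of dimension $r$. By choosing a subspace that contains its columns, we see that a uniformly random $a\times b$ matrix satisfies
$$\Pr[\operatorname{rank}\le r]\le\kappa\,2^{-(a-r)(b-r)}\qquad\text{for }r\le\min(a,b). \tag{4}$$

### 3.1 Description of the construction

Let $n=mk$ with $m\ge3$. Choose an ordered partition of $[n]$ into *blocks* $V_1,\dots,V_m$ of size $k$, and identify each block with $[k]$ in increasing order. For $1<j<m$, choose the adjacency matrix $\mathsf A_j$ of a graph on $V_j$ and three $k\times k$ matrices $\mathsf B_j,\mathsf C_j,\mathsf T_j$. Put $\mathsf A_1=\mathsf A_m=0$ and $\mathsf C_1=\mathsf B_m=I$. We define a graph $G$ by
$$M[V_j,V_j]=\mathsf A_j,\qquad M[V_i,V_j]=\mathsf C_i\,\mathsf T_{i+1}\cdots\mathsf T_{j-1}\,\mathsf B_j\quad\text{for }i<j.$$
This is the usual representation of a quasiseparable matrix by generators [11].

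We call the sets $U_j=V_1\cup\dots\cup V_j$ *prefixes*. For $1\le j<m$, the cut matrix of $U_j$ factors as $\mathsf L_j\mathsf R_j$, where
$$\mathsf L_1=I,\qquad\mathsf L_j=\begin{pmatrix}\mathsf L_{j-1}\mathsf T_j\\ \mathsf C_j\end{pmatrix},\qquad\mathsf R_{m-1}=I,\qquad\mathsf R_{j-1}=\begin{pmatrix}\mathsf B_j&\mathsf T_j\mathsf R_j\end{pmatrix}.$$
So prefixes have cut-rank at most $k$, as do all subsets of a block. Attaching a subtree for each block along a path shows that $\mathbf{rw}(G)\le k$.

For $1<j<m$ and $Y\subseteq V_j$, define
$$\Gamma_j(Y)=\begin{pmatrix}\mathsf B_j[\,\cdot\,,V_j\setminus Y]&\mathsf T_j\\ \mathsf A_j[Y,V_j\setminus Y]&\mathsf C_j[Y,\cdot\,]\end{pmatrix},$$
and for $2<j<m$ define
$$\Delta_j=\begin{pmatrix}\mathsf B_{j-1}&\mathsf T_{j-1}\mathsf T_j\\ (\mathsf C_{j-1}\mathsf B_j)^{\top}&\mathsf C_j\end{pmatrix}.$$
The cut matrices of $U_{j-1}\cup Y$ and of $U_{j-2}\cup V_j$ are, respectively,
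$$\operatorname{diag}(\mathsf L_{j-1},I)\;\Gamma_j(Y)\;\operatorname{diag}(I,\mathsf R_j)\qquad\text{and}\qquad\operatorname{diag}(\mathsf L_{j-2},I)\;\Delta_j\;\operatorname{diag}(I,\mathsf R_j). \tag{5}$$
A choice of the matrices is *generic* if the following conditions hold for every $1<j<m$.

1. $\Gamma_j(\emptyset)$ and $\Gamma_j(V_j)$ have rank $k$.
2. $\Gamma_j(Y)$ has rank greater than $k$ whenever $\emptyset\ne Y\subsetneq V_j$.
3. $\mathsf B_j$ has rank greater than $k/2$.
4. If $j>2$, then $\Delta_j$ has rank greater than $k$.

### 3.2 Number of generic choices

**Lemma 5.** *For each ordered partition, the number of generic choices is at least*
$$\Big((1-O(\delta))\,2^{3k^2+\binom k2}\Big)^{m-2}.$$

*Proof.* Suppose that the conditions hold for all indices smaller than $j$, and choose $\mathsf A_j,\mathsf B_j,\mathsf C_j,\mathsf T_j$ uniformly at random. If $|Y|=y$, then $\Gamma_j(Y)$ is a uniformly random $(k+y)\times(2k-y)$ matrix. By (4), one of the first three conditions fails with probability at most
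$$\kappa\,2^{-k}+\kappa\sum_{y=1}^{k-1}\binom ky2^{-y(k-y)}+\kappa\,2^{-k^2/4}=O(\delta).$$

For the fourth condition, fix everything except $\mathsf C_j$. The matrix $\mathsf B_{j-1}$ has an invertible submatrix of order greater than $k/2$. Keep its rows and columns in $\Delta_j$, together with those of $\mathsf C_j$. The Schur complement of this submatrix is $\mathsf C_j$ plus a fixed matrix. By (4), it has rank greater than $k/2$ except with probability at most $\kappa2^{-k^2/4}$. When it does, $\Delta_j$ has rank greater than $k$. ∎

### 3.3 Bounding the multiplicity

Fix a generic choice. By the first condition and induction, all the matrices $\mathsf L_j$ and $\mathsf R_j$ have rank $k$. It follows from (5) that
$$\rho(U_j)=k,\qquad\rho(U_{j-1}\cup Y)>k\ \ \text{ for }\emptyset\ne Y\subsetneq V_j,\qquad\rho(U_{j-2}\cup V_j)>k, \tag{6}$$
for $1\le j<m$, for $1<j<m$ and for $2<j<m$, respectively. These local conditions determine all the cuts of rank $k$ between the two end blocks.

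**Lemma 6.** *If $U_1\subseteq S\subseteq U_{m-1}$, then $\rho(S)\ge k$, with equality only if $S$ is a prefix.*

*Proof.* We prove the statement for $U_i\subseteq S\subseteq U_l$, where $1\le i<l<m$, by induction on $l-i$. The case $l-i=1$ is contained in (6). Otherwise, for every $i<j<l$, submodularity and induction give
$$\rho(S)\ge\rho(S\cap U_j)+\rho(S\cup U_j)-\rho(U_j)\ge k.$$
If $\rho(S)=k$, then $S\cap U_j$ and $S\cup U_j$ are prefixes for every such $j$. Taking $j=i+1$, we see that either $S$ is a prefix, or $S=U_h\setminus V_{i+1}$ for some $h\ge i+2$.

In the latter case $S\cap U_{i+2}=U_i\cup V_{i+2}$. If $l=i+2$, this set is $S$, contrary to (6). If $l>i+2$, it should be a prefix, which it is not. ∎

By Lemma 6, the graph $G$ and the blocks $V_1,V_m$ determine the ordered partition. So at most $n^{2k}$ ordered partitions give $G$ through a generic choice.

Fix one of them. The columns of $\mathsf L_j$ form a basis of the column space of the cut matrix of $U_j$. Hence each of $\mathsf L_2,\dots,\mathsf L_{m-1}$ can be chosen in at most
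$$|\mathrm{GL}_k(\mathbb F_2)|=\big(1+O(2^{-k})\big)\,2^{k^2}/\kappa$$
ways. Since $\mathsf L_{j-1}$ has independent columns, $\mathsf L_{j-1}$ and $\mathsf L_j$ determine $\mathsf T_j$ and $\mathsf C_j$. The graph then determines $\mathsf A_j$, and also $\mathsf B_j$ through $M[U_{j-1},V_j]=\mathsf L_{j-1}\mathsf B_j$. Together with Lemma 5, this gives
$$R_{n,k}\ \ge\ \frac{n!}{k!^m\,n^{2k}}\Big((\kappa-O(\delta))\,2^{2k^2+\binom k2}\Big)^{m-2}.$$
As $2k^2+\binom k2=k(5k-1)/2$, letting $m\to\infty$ yields
$$\gamma_k^{\,k}\ge(\kappa-O(\delta))\,\Lambda^k. \tag{7}$$

### 3.4 A matching upper bound

We use a subspace version of the algebraic description of rankwidth in [7]. Consider pairs $(H,W)$, where $H$ is a graph on a nonempty set $A$ and $W$ is a subspace of $\mathbb F_2^A$ of dimension $\min(|A|,k)$. If $|A|\le2k$, every such pair is called a *piece*. If $|A|>2k$, the pair is a *piece* when there are a partition $A=A_1\cup A_2$ and pieces $(H[A_1],W_1)$ and $(H[A_2],W_2)$ such that:

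- the columns of $M[A_1,A_2]$ lie in $W_1$ and its rows lie in $W_2$;
- $W\subseteq W_1\oplus W_2$.

Let $f_n$ be the number of pieces on $[n]$.

**Lemma 7.** $R_{n,k}\le f_n$.

*Proof.* Let $G$ have a rank-decomposition of width at most $k$, and root it by subdividing an edge. For the set $A$ of leaves below a node, let $W'_A$ be the column space of $M[A,V(G)\setminus A]$. Its dimension is at most $\min(|A|,k)$. If the children of the node correspond to $A_1$ and $A_2$, then $W'_A\subseteq W'_{A_1}\oplus W'_{A_2}$.

Working upward from the leaves, we can therefore choose spaces $W_A\supseteq W'_A$ of dimension exactly $\min(|A|,k)$ with $W_A\subseteq W_{A_1}\oplus W_{A_2}$. Every pair $(G[A],W_A)$ is then a piece, including the one at the root. ∎

We have $f_a=2^{\binom a2}$ for $a\le k$, and $f_{k+j}\le\kappa\,2^{\binom{k+j}2+kj}$ for $1\le j\le k$. When $n>2k$, one of the two parts has more than $k$ vertices. If the space of the other part has dimension $a$, there are $2^{ak}$ choices for $M[A_1,A_2]$ and at most $\kappa2^{ak}$ choices for $W$. Hence the series
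$$E(x)=2^{2k^2}\sum_{n>k}f_n\frac{x^n}{n!}$$
satisfies, coefficient by coefficient,
$$E\le\kappa\big(D+SE+\tfrac12E^2\big), \tag{8}$$
where
$$S(x)=\sum_{a=1}^k2^{\binom a2+2ak}\frac{x^a}{a!},\qquad D(x)=\sum_{j=1}^k2^{2k^2+\binom{k+j}2+kj}\frac{x^{k+j}}{(k+j)!}.$$

At $x=1/\Lambda$, the terms of $S$ and $D$ are, respectively,
$$2^{-a(k-a)/2}\,\frac{k!^{a/k}}{a!}\qquad\text{and}\qquad2^{-j(k-j)/2}\,\frac{k!^{1+j/k}}{(k+j)!}.$$
We have $k!^{a/k}\le k!/(k-a)!$ and $k!^{1+j/k}\le(k+j)!$. The last term of $S$ equals one, and the last term of $D$ equals $\binom{2k}k^{-1}\le2^{-k}$. So, for $0<\theta\le1$ and $x=\theta^{1/k}/\Lambda$,
$$S(x)\le\theta+\delta,\qquad D(x)\le\delta.$$

Take $y=\sqrt{2\delta}$ and $\theta=1/\kappa-\delta-y$, which is positive for large $k$. Then $\kappa\big(\delta+(\theta+\delta)y+y^2/2\big)=y$. By (8) and induction on the degree, every partial sum of $E(x)$ is at most $y$. Lemma 7 now gives $\gamma_k\le1/x$, that is,
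$$\gamma_k^{\,k}\le\Lambda^k/\theta=\big(\kappa+O(\sqrt\delta)\big)\Lambda^k.$$
Together with (7) and Stirling's formula, this proves Theorem 2. ∎

## 4 Graphs of bounded cliquewidth

### 4.1 The upper bound

Consider a construction of $G$ with $k$ colors. Its unions form a rooted binary tree with leaf set $[n]$, and there are at most $2^nn!$ such trees. For a node $u$, let $\Pi_u$ be the partition into nonempty color classes just after the union at $u$. At a leaf, it has a single class. Put $c_u=|\Pi_u|\le k$.

If $u$ has children $u_1,u_2$, then $\Pi_u$ arises from $\Pi_{u_1}\cup\Pi_{u_2}$ by $d_u=c_{u_1}+c_{u_2}-c_u$ mergers of two classes. Since $\sum_ud_u\le n-1$, there are at most $4^n$ choices for the numbers $d_u$. Each merger can be chosen in at most $\binom{2k}2\le2k^2$ ways. Given the tree, there are thus at most $(8k^2)^n$ choices for all the partitions.

The edges between the two sides of the union at $u$ are created after that union. So none of them lies inside a class of $\Pi_u$, and two classes joined by one of them are completely joined in $G$. These edges are therefore described by one bit for each pair of distinct classes of which one meets the first side and the other meets the second.

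Suppose that $a$ classes meet the first side, $b$ classes meet the second, and $s=a+b-c_u$ meet both. The number of bits is then $ab-s-\binom s2$. The function $\phi(c)=kc-\binom c2$ is increasing on $\{0,\dots,k\}$. As $a\le c_{u_1}$ and $b\le c_{u_2}$,
$$\phi(c_{u_1})+\phi(c_{u_2})-\phi(c_u)\ \ge\ \phi(a)+\phi(b)-\phi(c_u)\ =\ ab-\binom s2+s(k-c_u).$$
The right side is at least the number of bits at $u$. The sum of the left side over all internal nodes telescopes, and is at most $n\phi(1)=kn$. Consequently,
$$Q_{n,k}\le2^nn!\cdot(8k^2)^n\cdot2^{kn}=(16k^22^k)^n\,n!.$$

### 4.2 The lower bound

Put $\ell=k-1$. Choose an ordering $v_1,\dots,v_n$ of $[n]$. Start with $v_1,\dots,v_\ell$, with no edges and with each vertex in its own class. For $i=\ell+1,\dots,n$, perform the following step.

1. Choose an ordered pair $(X,X')$ of distinct classes.
2. Join $v_i$ to all of $X$ and to none of $X'$. For each other class, choose whether to join $v_i$ to all of it or to none of it.
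3. Merge $X$ and $X'$, and make $\{v_i\}$ a new class.

There are $\ell$ classes between steps, so $k$ colors suffice. Each step offers $q=\ell(\ell-1)2^{\ell-2}$ choices.

Make all the choices, including the ordering, uniformly at random. Let $\omega$ be their record and $G$ the resulting graph. Writing $H$ for entropy with natural logarithms, we have
$$\ln Q_{n,k}\ \ge\ H(G)\ =\ \ln\big(n!\,q^{n-\ell}\big)-H(\omega\mid G). \tag{9}$$

Suppose that we know $G$, the vertices $v_1,\dots,v_{i-1}$ and the steps before step $i$. Each remaining vertex is adjacent to all or to none of each current class. It *distinguishes* two classes if it is adjacent to exactly one of them. A pair of classes is *critical* if exactly one remaining vertex distinguishes them. Let $N_i$ be the number of critical pairs.

The pair merged at step $i$ is critical, since only $v_i$ distinguishes it. Identifying this pair determines $v_i$ and all of step $i$. By the chain rule and Jensen's inequality,
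$$H(\omega\mid G)\le\ell\ln n+\sum_{i>\ell}\ln\mathbb E N_i. \tag{10}$$

Fix a pair of current classes, and let $t=n-i+1$ be the number of steps left. As long as the two have not been merged, each step merges them with probability $1/\binom\ell2$. If it does, the new vertex distinguishes them. If it does not, the new vertex distinguishes them with probability $1/2$.

For the pair to be critical, either it is merged after some number $h$ of steps that do not distinguish it, or it is never merged and is distinguished exactly once. Hence
$$\mathbb EN_i\le\binom\ell2\Bigg(\sum_{h\ge0}\frac{2^{-h}}{\binom\ell2}+t\,2^{-t}\Bigg)\le2\Big(1+\tfrac14\ell^2\,t\,2^{-t}\Big).$$
Using $\ln(1+y)\le\sqrt y$ and $\sum_{t\ge1}\sqrt{t\,2^{-t}}<6$, we deduce from (10) that
$$H(\omega\mid G)\le\ell\ln n+(n-\ell)\ln2+3\ell.$$
By (9), $Q_{n,k}\ge n!\,(q/2)^{n-\ell}(e^3n)^{-\ell}$. Since $q/2=(k-1)(k-2)2^{k-4}$ and $e^3<21$, Theorem 3 follows. ∎

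## 5 Concluding remarks and further research

The proof of Theorem 1 also describes a uniformly random graph of rankwidth at most $k$. It is connected with probability tending to $e^{-C(x_0)}$. With probability tending to one, all prime graphs in its split trees have $O(\log n)$ vertices. Indeed, the graphs with a distinguished prime node of degree $d$ have generating function $p_dY(x)^de^{C(x)}$, and $Y(x_0)=e^\tau-1<\sigma$. So the expected number of prime nodes of degree at least $d$ is $O(n^{5/2}\eta^d)$ for some $\eta<1$.

The bounds of [4] hold for pathwidth as well as for treewidth. Rankwidth behaves differently. If the vertices are added one at a time, the encoding of Subsection 3.4 offers at most $2^k(2^{k+1}-1)$ choices for each of them. The graphs of linear rankwidth at most $k$ thus number at most $(2\cdot4^k)^nn!$, whereas $\gamma_k$ has order $2^{5k/2}/k$.

Counting the at most $4^n$ unlabeled binary trees in Subsection 4.1 shows that there are at most $(32k^22^k)^n$ unlabeled graphs of cliquewidth at most $k$. Together with Theorem 3, this shows that an optimal encoding of these graphs uses $k+2\log_2k+O(1)$ bits per vertex for large $n$. We have not obtained an asymptotic formula for $Q_{n,k}$. Our proof of Theorem 1 does not carry over, since it needs a class that is closed under gluing along splits.

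Finally, it would be interesting to extend Theorem 1 to every class of bounded rankwidth defined by excluding prime vertex-minors. Lemma 1 remains valid for such a class. What is missing is a substitute for Lemma 2, because the graph $G_A$ need not belong to the class.

## References

1. M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. *J. Stat. Phys.* 36 (1984), 107–143.
2. P. Allen, V. Lozin and M. Rao. Clique-width and the speed of hereditary properties. *Electron. J. Combin.* 16 (2009), R35.
3. F. Bassino, M. Bouvel, V. Féray, L. Gerin and A. Pierrot. Scaling limit of graph classes through split decomposition. Preprint, 2022.
4. J. Baste, M. Noy and I. Sau. On the number of labeled graphs of bounded treewidth. *European J. Combin.* 71 (2018), 12–21. arXiv:1604.07273.
5. J. Castellví, M. Drmota, M. Noy and C. Requilé. Chordal graphs with bounded tree-width. arXiv:2301.00194.
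6. C. Chauve, É. Fusy and J. Lumbroso. An exact enumeration of distance-hereditary graphs. *Proc. ANALCO*, 2017.
7. B. Courcelle and M. M. Kanté. Graph operations characterizing rank-width. *Discrete Appl. Math.* 157 (2009), 627–640.
8. B. Courcelle and S. Olariu. Upper bounds to the clique width of graphs. *Discrete Appl. Math.* 101 (2000), 77–114.
9. W. H. Cunningham. Decomposition of directed graphs. *SIAM J. Algebraic Discrete Methods* 3 (1982), 214–228.
10. M. Drmota, É. Fusy, M. Kang, V. Kraus and J. Rué. Asymptotic study of subcritical graph classes. *SIAM J. Discrete Math.* 25 (2011), 1615–1651.
11. Y. Eidelman and I. Gohberg. On a new class of structured matrices. *Integral Equations Operator Theory* 34 (1999), 293–324.
12. P. Flajolet and R. Sedgewick. *Analytic Combinatorics*. Cambridge University Press, 2009.
13. E. Gioan and C. Paul. Split decomposition and graph-labelled trees: characterizations and fully dynamic algorithms for totally decomposable graphs. *Discrete Appl. Math.* 160 (2012), 708–733.
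14. S. Kamali. Compact representation of graphs of small clique-width. *Algorithmica* 80 (2018), 2106–2131.
15. S. Oum. Rank-width and vertex-minors. *J. Combin. Theory Ser. B* 95 (2005), 79–100.
16. S. Oum and P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B* 96 (2006), 514–528.
17. K. Zou, Y. Wang, Y. Chang, Y. Wang and O. Kuželka. Exact counting and sampling of labeled graphs of bounded treewidth with MSO properties. arXiv:2612.00871.
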